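\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lag}{\mathfrak g}
\newcommand{\lap}{\mathfrak p}
\newcommand{\xm}{\mathfrak m}
\newcommand{\mV}{\mathbb V}
\newcommand{\mW}{\mathbb W}
\newcommand{\mE}{\mathbb E}
\newcommand{\mB}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\G}{\mathrm G}
\newcommand{\gP}{\mathrm P}
\newcommand{\gL}{\mathrm L}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\uphi}{\underline\phi}
\newcommand{\ra}{\rightarrow}
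\DeclareMathOperator{\Tor}{Tor}

\title{A short proof that the $k$-Dirac complex descends to a resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sala\v c proved that for $n\ge k\ge2$ the $k$-Dirac complex descends to a locally exact complex of constant coefficient operators, the first of which is the Dirac operator in $k$ vector variables of dimension $2n$. His proof depends on the Penrose transform. We will give a short algebraic proof. A Koszul complex, given by a single formula, shows that the syzygies of the operator are indexed by symmetric Young diagrams. No diagram contains another one of the same homological degree, and this forces the descended complex to be exact. The same observation yields the existence and the uniqueness of the $k$-Dirac complex.
\end{abstract}

\maketitle

\section{Introduction}
Let $U$ be the space of real $2n\times k$ matrices $(x_{\alpha i})$. Let $\Sp=\Sp_+\oplus\Sp_-$ be the complex spinor module, on which the standard basis vectors of $\R^{2n}$ act with $\varepsilon_\alpha\varepsilon_\beta+\varepsilon_\beta\varepsilon_\alpha=-2\delta_{\alpha\beta}$. Each column carries a Dirac operator $\nabla_i:=\sum_\alpha\varepsilon_\alpha\partial_{x_{\alpha i}}$, and together these form the $k$-\textit{Dirac operator}
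\begin{equation}\label{dirac}
\cC^\infty(U,\Sp)\ra\cC^\infty(U,\C^k\otimes\Sp),\qquad \psi\mapsto(\nabla_1\psi,\dots,\nabla_k\psi).
\end{equation}
A resolution of (\ref{dirac}) is the counterpart in Clifford analysis of the Dolbeault complex (see \cite{CSSS}, and \cite{ShW} for recent applications).

Assume that $n\ge k\ge2$. On the Grassmannian of isotropic $k$-planes in $\R^{k,2n+k}$ there is a complex of invariant operators called the $k$-\textit{Dirac complex} (see \cite{TS} and \cite{S}). By \cite[Theorem 3.6]{Sa}, it descends to a resolution of (\ref{dirac}). That proof rests on the formal exactness theorem of \cite{S}, which needs relative BGG sequences, the Bott--Borel--Weil theorem and the Penrose transform on formal neighborhoods. We will prove the theorem without these tools, in two steps.

The first step (Proposition \ref{syzygies}) determines the syzygies of (\ref{dirac}). The answer is known. Sam and Weyman \cite[Section 4]{SW} resolved the corresponding module using Bott's theorem on an isotropic Grassmannian. One can also combine a theorem of J\'ozefiak and Weyman \cite{JW} with separation of variables for the Lie superalgebra generated by the $\nabla_i$, for which see Sam and Snowden \cite{SS} and L\'avi\v cka and Sou\v cek \cite{LS}. Our auxiliary complex is the Chevalley--Eilenberg complex of this superalgebra. However, we will not need to decompose spinor valued polynomials, since its exactness follows from a dimension count, by an easy case of the acyclicity lemma of Peskine and Szpiro \cite{PS}. We will also prove the theorem of \cite{JW}, by the Laplacian method of Kostant \cite{Ko} and Dong and Wachs \cite{DW} followed by an inequality for matrices of zeros and ones.

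The syzygies tell us that \textit{some} resolution has the expected terms. The second step (Lemma \ref{comparison}) shows that the descended $k$-Dirac complex is such a resolution. It uses only Pieri's rule and requires no formula for any operator after the first.

The result is Theorem \ref{main}. So that nothing has to be taken from the Penrose transform, we will also construct the $k$-Dirac complex (Proposition \ref{existence}). Apart from textbook algebra and the usual description of invariant operators by Verma modules, we quote only the Ehrenpreis--Malgrange theorem. A general theorem of this kind is used in \cite{Sa} for the same purpose, namely to pass from algebra to smooth functions.

\begin{center}
\textbf{Notation}
\end{center}
$\ell:=k(k+1)/2$\\
$\Delta_{il}:=\sum_\alpha\partial_{x_{\alpha i}}\partial_{x_{\alpha l}}=-\frac12(\nabla_i\nabla_l+\nabla_l\nabla_i)$\\
$R:=\C[\partial_{x_{\alpha i}}]$, with the ideal $\xm$ generated by all $\partial_{x_{\alpha i}}$ and $\C=R/\xm$\\
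$\Sigma^a\mE$ the irreducible $\GL(\mE)$-module whose highest weight is the partition $a$\\
$a\le b$ inclusion of Young diagrams

\section{The $k$-Dirac complex and its descent}\label{section setting}
In Section \ref{section modules} we will introduce the modules of the complex, and in Section \ref{section operators} the operators. In Section \ref{section descent} we will translate local exactness into a statement about $R$-modules.

\subsection{The Lie algebra and the modules}\label{section modules}
Let $\mE$ be a complex vector space with basis $e^1,\dots,e^k$ and let $e_1,\dots,e_k$ be the dual basis. On $\mE^\ast\oplus\C^{2n}\oplus\mE$ take the symmetric form $h$ whose nonzero values on basis vectors are $h(e_i,e^i)=1$ and $h(\varepsilon_\alpha,\varepsilon_\alpha)=-1$. The complexified Lie algebra $\lag$ of $\G:=\Spin(k,2n+k)$ is the exterior square of this space, acting by $(u\wedge v)w=h(v,w)u-h(u,w)v$. It is graded by
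\begin{gather*}
\lag_{-2}=\Lambda^2\mE,\qquad\lag_{-1}=\mE\otimes\C^{2n},\qquad\lag_0=\mathfrak{gl}(\mE)\oplus\mathfrak{so}(2n,\C),\\
\lag_1=\mE^\ast\otimes\C^{2n},\qquad\lag_2=\Lambda^2\mE^\ast.
\end{gather*}
Let $\gP\subset\G$ be the parabolic subgroup that corresponds to $\lap:=\lag_0\oplus\lag_1\oplus\lag_2$. For $\alpha\ne\beta$, the element $\varepsilon_\alpha\wedge\varepsilon_\beta$ acts on $\Sp$ as $\frac12\varepsilon_\alpha\varepsilon_\beta$. We identify $\Sp^\ast$ with $\Sp$ so that every $\varepsilon_\alpha$ is its own transpose.

Let $S^k_j$ be the set of symmetric Young diagrams with at most $k$ rows and exactly $j$ boxes on or above the diagonal. It is empty for $j>\ell$. The difference of two symmetric diagrams $a<b$ contains a box on or above the diagonal. Hence
\begin{equation}\label{antichain}
a,b\in S^k_j\ \text{ and }\ a\le b\quad\Longrightarrow\quad a=b.
\end{equation}
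We put
$$\mB_j:=\bigoplus_{a\in S^k_j}\Sigma^a\mE\otimes\Sp.$$
This is a multiplicity free module for $\gL:=\GL(\mE)\times\Spin(2n,\C)$. The $\gP$-modules of \cite{Sa} are $\mV_j:=(\mB_j\otimes\chi)^\ast$, where $\chi$ is the character $(n-\frac12)\operatorname{tr}$ of $\mathfrak{gl}(\mE)$ and $\lag_1\oplus\lag_2$ acts trivially.

Suppose that $X$ is an $\gL$-module which is polynomial for $\GL(\mE)$. It is graded by the action of the center of $\GL(\mE)$. We call $a$ a \textit{shape} of $X$ if $\Sigma^a\mE$ occurs in $X$. We write $X[j]$ for the sum of the isotypic components whose shapes lie in $S^k_j$. The functor $X\mapsto X[j]$ is exact. By Pieri's rule, tensoring with a polynomial module of degree $p$ adds $p$ boxes to a shape. Thus (\ref{antichain}) gives
\begin{equation}\label{key}
(Y\otimes\mB_j)[j]=0\quad\text{if $Y$ is polynomial and has only positive degrees.}
\end{equation}

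\subsection{Invariant operators}\label{section operators}
Put $V_j:=\G\times_\gP\mV_j$.

\begin{df}\label{definition}
A $k$-\textit{Dirac complex} is a complex
$$\Gamma(V_0)\xrightarrow{D_0}\Gamma(V_1)\xrightarrow{D_1}\dots\ra\Gamma(V_\ell)\ra0$$
of $\C$-linear, $\G$-invariant differential operators in which each $D_j$ has a nonzero component in every irreducible summand of $V_{j+1}$.
\end{df}

The complex described in \cite[Proposition 3.3]{Sa} is of this kind. Each of its two half-spinor parts has an operator of exact weighted order one or two for every pair $a<a'$ with $a\in S^k_j$, $a'\in S^k_{j+1}$, and every $a'$ belongs to such a pair. We will use no property beyond Definition \ref{definition}, which by Proposition \ref{existence} determines the complex.

Let $\cU$ be the enveloping algebra of $\lag_{-2}\oplus\lag_{-1}$. It is the algebra of left invariant operators on the corresponding real nilpotent group $\G_-$, the big cell of $\G/\gP$. Consider the generalized Verma modules
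$$\cM_j:=\cU(\lag)\otimes_{\cU(\lap)}\mV_j^\ast=\cU\otimes\mB_j.$$
Invariant operators $D_{j-1}$ correspond to $\lag$-homomorphisms $\phi_j:\cM_j\ra\cM_{j-1}$, compatibly with composition (see \cite[Section 1.4.10]{CS}). Equivariance under $\gP$ is automatic here, since the modules come from the connected complex parabolic group. If $\phi_j(v)=\sum u_\nu\otimes v_\nu$ for $v\in\mB_j$, then on the big cell
\begin{equation}\label{transpose}
\langle v,D_{j-1}f\rangle=\sum u_\nu\langle v_\nu,f\rangle.
\end{equation}
The obvious polynomial action of $\gL$ on $\cU\otimes\mB_j$ differs from that of $\lag_0$ by $\chi$, which does not depend on $j$. So the maps $\phi_j$ are $\gL$-equivariant. As $\mB_j$ is multiplicity free, a $k$-Dirac complex is the same as a complex of $\lag$-homomorphisms $\phi_j$ in which \textit{each $\phi_j$ is injective on $\mB_j$}.

The map $\phi_1$ sends $\mB_1=\mE\otimes\Sp$ into the degree one part $\mE\otimes\C^{2n}\otimes\Sp$ of $\cM_0$. Each of $\Sp_\pm$ occurs exactly once in $\C^{2n}\otimes\Sp$. After rescaling the two summands of $\mB_1$, we therefore have
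\begin{equation}\label{first}
\phi_1(e^i\otimes s)=\sum_\alpha(\varepsilon_\alpha\wedge e^i)\otimes\varepsilon_\alpha s,\qquad s\in\Sp.
\end{equation}

\subsection{Descending}\label{section descent}
The space $U$ is the quotient of $\G_-$ by the central subgroup that corresponds to $\lag_{-2}$. The \textit{descended operator} $\underline D_j$ is the restriction of $D_j$ to functions pulled back from $U$. On these functions $\lag_{-2}$ acts by zero and $\varepsilon_\alpha\wedge e^i$ acts by $\partial_{x_{\alpha i}}$. So $\cU$ acts through $\cU/I=R$, where $I:=\lag_{-2}\,\cU$. In particular, $\underline D_j$ has constant coefficients, and $\underline D_0$ is the operator (\ref{dirac}) by (\ref{first}).

As in (\ref{transpose}), a constant coefficient operator $\cC^\infty(U,\mV)\ra\cC^\infty(U,\mW)$ corresponds to an $R$-linear map $R\otimes\mW^\ast\ra R\otimes\mV^\ast$, its \textit{transpose}. The transpose of $\underline D_{j-1}$ is the reduction of $\phi_j$ modulo $I$, which we denote by
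$$\uphi_j:F_j\ra F_{j-1},\qquad F_j:=\cM_j/I\cM_j=R\otimes\mB_j.$$
Since $\lag_{-2}$ is central in $\cU$, the Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{PBW}
I^p\cM_j/I^{p+1}\cM_j=S^p\lag_{-2}\otimes F_j,
\end{equation}
and $\phi_j$ induces $1\otimes\uphi_j$ on this quotient. We write $Q$ for the cokernel of $\uphi_1$, the transpose of (\ref{dirac}).

The following classical theorem reduces our task to showing that $F_\bullet$ is a resolution of $Q$.

\begin{thm}[Ehrenpreis, Malgrange; see {\cite[Section 7.6]{H}}]\label{EM}
Let $D$ and $D'$ be constant coefficient operators such that the kernel of the transpose of $D$ equals the image of the transpose of $D'$. Then $\ker D'=\operatorname{im}D$ for smooth functions on any convex open set.
\end{thm}

\section{Exactness of the descended complex}
We will compute $\Tor^R(Q,\C)$ in Sections \ref{section YD} and \ref{section syzygies} and compare it with the $k$-Dirac complex in Section \ref{section comparison}. Section \ref{section existence} can be skipped by a reader who takes the complex as given. The main theorem is in Section \ref{section resolution}.

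\subsection{Symmetric Young diagrams}\label{section YD}
The algebra $K:=S(\mE^\ast)\otimes\Lambda(S^2\mE^\ast)$ has central generators $t_i$ and anticommuting generators $\theta_{uv}=\theta_{vu}$, which correspond to $e_i$ and $e_ue_v$. Let $K^j$ be spanned by the products of $j$ generators, and let $\iota_{uv}$, $u\le v$, be the odd derivation $\partial/\partial\theta_{uv}$. The Koszul differential
$$d:=\sum_{u\le v}t_ut_v\,\iota_{uv}:K^j\ra K^{j+1}$$
is $\GL(\mE)$-equivariant.

\begin{lemma}[J\'ozefiak, Weyman]\label{koszul}
$H^j(K,d)\cong\bigoplus_{a\in S^k_j}\Sigma^a\mE^\ast$.
\end{lemma}

\begin{proof}
For a $k$-tuple $a$ of non-negative integers put $c(a):=\sum_i\sum_{l=1}^{a_i}(l-i)$. Let $E_{il}$ be the matrix units of $\mathfrak{gl}(\mE^\ast)$. The Casimir element $C:=\frac12(\sum_{i,l} E_{il}E_{li}-k\sum_i E_{ii})$ acts on $\Sigma^a\mE^\ast$ by $c(a)$. On a tensor power of $\mE^\ast$ it acts as the sum of all transpositions, so on a monomial of $K$ it is the sum of all exchanges of two indices.

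For $d^\ast:=\frac12\sum_{i,l}\theta_{il}\partial_{t_i}\partial_{t_l}$, the Leibniz rule gives
$$dd^\ast+d^\ast d=\frac12\sum_{i,l}t_it_l\partial_{t_i}\partial_{t_l}+\sum_{u\le v}\theta_{uv}\iota_{uv}+\sum_i\sum_{u\le v}(t_u\theta_{iv}+t_v\theta_{ui})\partial_{t_i}\iota_{uv}.$$
The three terms are the exchanges between two $t$'s, within one $\theta$, and between a $t$ and a $\theta$. The exchanges between two different $\theta$'s cancel in pairs by anticommutativity. Thus $C=dd^\ast+d^\ast d$, and $\Sigma^a\mE^\ast$ can occur in cohomology only if $c(a)=0$.

As $t_1^2,\dots,t_k^2$ is a regular sequence, the projection of $K$ to $\bar K:=K/(t_i^2,\theta_{ii})$ is an isomorphism on cohomology. It preserves degrees and weights. The monomials $\prod_it_i^{m_{ii}}\prod_{i<l}\theta_{il}^{m_{il}}$, where $(m_{il})$ is a symmetric matrix of zeros and ones, form a basis of $\bar K$. The degree of a monomial is the number of ones on or above the diagonal, and its weight $a$ is the tuple of row sums. Pushing the ones in each row to the left, we get
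$$0=\sum_{i,l}(l-i)\,m_{il}\ \ge\ c(a),$$
with equality exactly when the rows are already left justified, that is, when the ones form a symmetric Young diagram.

So $\bar K$ has no weight with $c>0$. Its weights with $c=0$ are the diagrams $a\in S^k_j$, $j\ge0$, and the weight space of such an $a$ is a single line, placed in degree $j$. This line therefore survives in cohomology. It consists of highest weight vectors there, because adding a positive root to a partition increases $c$.
\end{proof}

\subsection{Syzygies of the $k$-Dirac operator}\label{section syzygies}
We need the following known fact (compare \cite[Section 3]{SW}).

\begin{lemma}\label{regular}
The $\ell$ quadrics $\Delta_{il}$, $i\le l$, form a regular sequence in $R$.
\end{lemma}

\begin{proof}
Put $m:=2n$. It suffices to show that the variety of complex $m\times k$ matrices $\xi$ with $\xi^T\xi=0$ has dimension at most $mk-\ell$. Such a matrix of rank $r$ has $r$ independent columns, and the other columns lie in their span. The independent columns satisfy $\binom{r+1}2$ equations with independent differentials. So the rank $r$ locus has dimension at most
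$$g(r):=mr-\tbinom{r+1}2+r(k-r).$$
For $r\le k$ we have $g(r)-g(r-1)=m+k+1-3r\ge m+1-2k\ge0$. Hence $g(r)\le g(k)=mk-\ell$.
\end{proof}

\begin{prop}\label{syzygies}
$\Tor^R_j(Q,\C)\cong\mB_j$ as $\gL$-modules for all $j\ge0$.
\end{prop}

\begin{proof}
Let $\sigma$ be the automorphism of $K$ that fixes each $t_i$ and changes the sign of each $\theta_{uv}$. On $\cC^\infty(U,\Sp\otimes K)$ consider the operator
$$\delta:=d+\sum_{i,l}\theta_{il}\Delta_{il}+\sigma\sum_it_i\nabla_i.$$
The sum of the first two terms has square $\sum t_it_l\Delta_{il}$. The third term anticommutes with both of them and has square $-\sum t_it_l\Delta_{il}$. Thus $\delta^2=0$. Moreover, $\iota_{uv}$ anticommutes with the first and the third term, so
\begin{equation}\label{homotopy}
\delta\iota_{uv}+\iota_{uv}\delta=\begin{cases}\Delta_{uu},&u=v,\\ 2\Delta_{uv},&u<v.\end{cases}
\end{equation}

The transpose of $\delta$ is an $\gL$-equivariant complex $T$ of finitely generated graded free modules $T_j=R\otimes(\Sp\otimes K^j)^\ast$. For an $\Sp$-valued function $\psi$, the components of $\delta\psi$ are the $\nabla_i\psi$ and multiples of the $\Delta_{il}\psi$. The latter are combinations of derivatives of the former, so $H_0(T)=Q$. Modulo $\xm$ only $d$ remains of $\delta$, so $H_j(T/\xm T)\cong\mB_j$ by Lemma \ref{koszul}. It is therefore enough to show that $H_j(T)=0$ for $j>0$.

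List the quadrics of Lemma \ref{regular} as $f_1,\dots,f_\ell$ and put $T^{(p)}:=T/(f_1,\dots,f_p)T$. The sequences
$$0\ra T^{(p-1)}\xrightarrow{f_p}T^{(p-1)}\ra T^{(p)}\ra0$$
are exact, and $f_p$ is null-homotopic by (\ref{homotopy}). So the connecting maps are onto, and their composition is a surjection $H_{j+\ell}(T^{(\ell)})\ra H_j(T)$.

On the other hand, cancelling invertible matrix entries splits $T$ into a contractible complex and a free complex $T'$ whose differential vanishes modulo $\xm$. Then $T'_i/\xm T'_i\cong\mB_i$, so $T'_i=0$ for $i>\ell$. Hence $H_{j+\ell}(T^{(\ell)})=0$ for $j>0$.
\end{proof}

\begin{rem}
This proof works for vector variables of any dimension $m\ge2k-1$, even or odd. In that range the minimal free resolution of $Q$ has the terms $R\otimes\mB_j$, and Theorem \ref{EM} turns it into a resolution of the $k$-Dirac operator.
\end{rem}

\subsection{Comparison with the $k$-Dirac complex}\label{section comparison}
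Let $j\ge1$ and let $\cM_j\ra\dots\ra\cM_0$ be a complex of $\lag$-homomorphisms $\phi_j,\dots,\phi_1$, with $\phi_1$ as in (\ref{first}). We call it \textit{good} if $\uphi_j$ is injective on $\mB_j$ and
$$F_j\ra\dots\ra F_0\ra Q\ra0$$
is exact. For $j=1$ both conditions are automatic.

\begin{lemma}\label{comparison}
For a good complex put $\cZ:=\ker\phi_j$ and $Z:=\ker\uphi_j$.
\begin{enumerate}[(a)]
\item $Z[j+1]$ is isomorphic to $\mB_{j+1}$ and generates the $R$-module $Z$.
\item The reduction map $\cZ[j+1]\ra Z[j+1]$ is injective, and every shape of $\cZ$ contains a diagram from $S^k_{j+1}$.
\item If a $\lag$-homomorphism $\phi_{j+1}:\cM_{j+1}\ra\cZ$ is injective on $\mB_{j+1}$, then $\phi_{j+1}(\mB_{j+1})=\cZ[j+1]$ and the extended complex is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (\ref{key}) we have $F_j[j]=\mB_j$, on which $\uphi_j$ is injective. So $Z[j]=0$, and the map $Z/\xm Z\ra F_j/\xm F_j=\mB_j$ vanishes. Its kernel is $\Tor_1^R(F_j/Z,\C)$, which equals $\Tor^R_{j+1}(Q,\C)$ by exactness. Proposition \ref{syzygies} now gives $Z/\xm Z\cong\mB_{j+1}$. Choose an $\gL$-equivariant lift $\mB_{j+1}\hookrightarrow Z$. By the graded Nakayama lemma it induces a surjection $R\otimes\mB_{j+1}\ra Z$. By (\ref{key}), the image of the lift is all of $Z[j+1]$.

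(b) Filter $\cZ$ by the submodules $\cZ\cap I^p\cM_j$. The filtration is finite in each degree. By (\ref{PBW}), its $p$-th quotient embeds in $S^p\lag_{-2}\otimes Z$, which by (a) is a quotient of $S^p\lag_{-2}\otimes R\otimes\mB_{j+1}$. This proves the claim about shapes. For $p\ge1$ we may apply (\ref{key}), and we obtain $(\cZ\cap I\cM_j)[j+1]=0$.

(c) Both maps in $\mB_{j+1}\ra\cZ[j+1]\ra Z[j+1]$ are injective, and the outer spaces have the same finite dimension. So both are bijective. Their composition is the restriction of $\uphi_{j+1}$, which therefore maps $F_{j+1}$ onto $Z$ by (a).
\end{proof}

\subsection{Existence of the $k$-Dirac complex}\label{section existence}
The same lemma replaces the construction of the complex in \cite{S}.

\begin{prop}\label{existence}
A $k$-Dirac complex exists. It is unique up to rescaling the irreducible summands of the modules $\mV_j$.
\end{prop}

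\begin{proof}
We first check that (\ref{first}) defines a $\lag$-homomorphism. As $\lag_2=[\lag_1,\lag_1]$, it suffices that $\lag_1$ kills the right hand side. We have
$$[\varepsilon_\beta\wedge e_l,\varepsilon_\alpha\wedge e^i]=\delta_{il}\,\varepsilon_\alpha\wedge\varepsilon_\beta-\delta_{\alpha\beta}\,e^i\wedge e_l$$
and $\chi(e^i\wedge e_l)=(n-\frac12)\delta_{il}$. So $\varepsilon_\beta\wedge e_l$ sends the right hand side to
$$\delta_{il}\Big(\sum_{\alpha\ne\beta}\tfrac12\varepsilon_\alpha\varepsilon_\beta\varepsilon_\alpha-(n-\tfrac12)\varepsilon_\beta\Big)s=0.$$

Now take a good complex of length $j$. We claim that $\cZ[j+1]\ra Z[j+1]$ is onto. It suffices to lift each homogeneous $z\in Z[j+1]$ to $\cZ$. Let $v\in\cM_j$ be the image of $z$ under an $\gL$-equivariant section of $\cM_j\ra F_j$. Then $\phi_jv\in I\cM_{j-1}$.

Suppose that $j\ge2$ and $\phi_jv\in I^p\cM_{j-1}$ with $p\ge1$. The class of $\phi_jv$ in $S^p\lag_{-2}\otimes F_{j-1}$ is a cycle, and hence a boundary. Subtracting from $v$ an element of $I^p\cM_j$ of the same degree, we can replace $p$ by $p+1$. Once $2p$ exceeds the degree of $v$, we have $\phi_jv=0$.

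If $j=1$, then $Z[2]\cong\Sigma^{(2,1)}\mE\otimes\Sp$. So $\phi_1v$ lies in the degree three part $\lag_{-2}\otimes\mE\otimes\C^{2n}\otimes\Sp$ of $I\cM_0$, and in fact in the sum of its $\Spin(2n,\C)$-submodules of type $\Sp_\pm$. That sum is $\phi_1(\lag_{-2}\mB_1)$, because each of $\Sp_\pm$ occurs once in $\C^{2n}\otimes\Sp$. So we can correct $v$ by an element of $\lag_{-2}\mB_1$. The claim follows.

By Lemma \ref{comparison}, we now have $\cZ[j+1]\cong\mB_{j+1}$. Suppose that $\lambda$ is a shape of $\lag_1\cZ[j+1]\subset\cZ$. By Pieri's rule for $\mE^\ast$, it arises by removing a box from a diagram in $S^k_{j+1}$. By Lemma \ref{comparison}(b), it also contains a diagram in $S^k_{j+1}$. This contradicts (\ref{antichain}). So $\lag_1$ kills $\cZ[j+1]$, and an isomorphism $\mB_{j+1}\ra\cZ[j+1]$ extends to a $\lag$-homomorphism $\phi_{j+1}:\cM_{j+1}\ra\cZ$.

By Lemma \ref{comparison}(c), the extended complex is good, and any other admissible $\phi_{j+1}$ differs from this one by an automorphism of the multiplicity free module $\mB_{j+1}$. Both assertions follow by induction.
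\end{proof}

\subsection{The resolution}\label{section resolution}
We can now prove \cite[Theorem 3.6]{Sa}.

\begin{thm}\label{main}
Let $n\ge k\ge2$. The descended operators $\underline D_j$ are linear with constant coefficients, $\underline D_0$ is the $k$-Dirac operator, and
$$\cC^\infty(\Omega,\mV_0)\xrightarrow{\underline D_0}\cC^\infty(\Omega,\mV_1)\xrightarrow{\underline D_1}\dots\ra\cC^\infty(\Omega,\mV_\ell)\ra0$$
is exact for every convex open set $\Omega\subset U$. In particular, the descended complex is locally exact.
\end{thm}

\begin{proof}
The first two claims were shown in Section \ref{section descent}. The complex $\cM_1\ra\cM_0$ is good, and each $\phi_j$ is injective on $\mB_j$. By Lemma \ref{comparison}(c) and induction, $\cM_j\ra\dots\ra\cM_0$ is good for every $j$. For $j=\ell+1$ this says that
$$0\ra F_\ell\ra\dots\ra F_0\ra Q\ra0$$
is exact. Theorem \ref{EM} completes the proof.
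\end{proof}

\end{document}
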